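\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}

\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sl}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^\frown}

\title[Universal graphs at $\aleph_{\omega_1+1}$]{A short construction of a small universal family of graphs on $\aleph_{\omega_1+1}$}
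\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis proved that a supercompact cardinal can be turned into $\aleph_\lambda$, for any regular uncountable $\lambda$ below it, in such a way that $2^{\aleph_\lambda}=2^{\aleph_{\lambda+1}}=\aleph_{\lambda+3}$ and yet $\aleph_{\lambda+2}$ graphs on $\aleph_{\lambda+1}$ suffice to embed all the others. We give a shorter proof. We first iterate two elementary posets, neither of which mentions a measure, to obtain a small universal family of edge colourings. We then apply a Magidor forcing with collapses in which each new point is chosen together with its collapse condition. A single lemma on names shows both that this forcing preserves the required cardinals and that it turns the colourings into a universal family of graphs.
\end{abstract}

\maketitle

\section{Introduction}

Stronger forcing conditions are smaller. A poset is \emph{$\mu$-closed} if its descending sequences of length less than $\mu$ have lower bounds, and \emph{$\mu$-directed closed} is understood in the same way. We write $\lh w$ for the length of a sequence $w$ and $f[X]$ for the pointwise image of $X$. Graphs are identified with their sets of edges, and an embedding of graphs is an isomorphism onto an induced subgraph.

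Call a family of graphs on $\kappa^+$ \emph{jointly universal} if each graph on $\kappa^+$ embeds into some member of it. When $2^\kappa=\kappa^+$ one saturated graph is enough, so the question is how small such a family can be when $2^\kappa$ is larger. For $\kappa$ a singular strong limit cardinal, D\v{z}amonja and Shelah \cite{DS} obtained a family of size $\kappa^{++}<2^\kappa$ with $\cf\kappa=\omega$. Cummings, D\v{z}amonja, Magidor, Morgan and Shelah \cite{CDMMS} treated uncountable cofinalities, and Cummings, D\v{z}amonja and Morgan \cite{CDM} reached $\kappa=\aleph_\omega$. Davis \cite{Davis,Thesis} then proved the following theorem, of which we give a new proof.

\begin{theorem}[Davis]\label{main}
Suppose that $\lambda$ is an uncountable regular cardinal and that $\kappa>\lambda$ is supercompact. In some forcing extension $\kappa$ is a strong limit cardinal of cofinality $\lambda$, we have
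\[
\kappa=\aleph_\lambda,\qquad 2^{\aleph_\lambda}=2^{\aleph_{\lambda+1}}=\aleph_{\lambda+3},
\]
and some family of $\aleph_{\lambda+2}$ graphs on $\aleph_{\lambda+1}$ is jointly universal.
\end{theorem}

The strong limit clause is not displayed in Davis's statement, but it is the reason for using large cardinals, so we include it. If $\lambda$ is a successor cardinal, our extension adds no subsets of $\lambda$.

Davis's preparatory iteration guesses the eventual Radin forcing by means of a diamond sequence, and adds embeddings between names for the guessed forcing. Po\'or and Shelah \cite{PS} later showed that the preparation need not mention names. It is enough to have universal graphs with $\kappa$ edge colours, together with measures that are sufficiently directed modulo bounded sets. In this way they obtained a single universal graph, using Prikry, Magidor and Radin forcing without collapses, and they left small singular cardinals to later work. We adopt their reduction to colourings, and make two further simplifications.

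The first concerns the collapses. Following Foreman and Woodin \cite{FW}, the papers \cite{CDM,Davis} use $2^\kappa$-supercompactness to find one sufficiently generic collapse condition, and convert it into a filter of Boolean-valued constraints. We instead make that condition part of the seed from which a measure is derived. Upper parts are then just sets of measure one, and the necessary form of the Prikry lemma has a short proof.

The second concerns directedness. We add a slalom for every family of $\kappa^+$ functions on $\kappa$, and extend the usual master condition by one step at each slalom. The measures can then be chosen after the iteration is over. Nothing has to be guessed, the iteration does not have to be cut short, and no criterion for genericity is needed.

The remaining ingredients have known sources. Our measure sequences are built in Radin's way \cite{Radin}, and our conditions are indexed by positions as in Magidor's forcing \cite{Magidor}. Removing points from a stem one at a time is the usual approach to the Prikry lemma, as in \cite{CDM,Davis}. Embedding many graphs along the branches of a tree is the device of \cite{DS,CDMMS,CDM,Davis}, used here without names, and strengthening a master condition to control a measure goes back at least to \cite{DS}. Our slalom poset is a variant of generalised localisation forcing \cite{BBFM}, which Benhamou and Switzer \cite{BS} have studied at supercompact cardinals. Apart from textbook facts, we quote only a general iteration theorem (Theorem \ref{iteration}) and Laver's preparation (Theorem \ref{laver}), both of which Davis also uses.

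Section \ref{sec:points} defines the Magidor forcing $\R_w$. Section \ref{sec:properties} analyses its names, and deduces the cardinal structure of the extension and the passage from colourings to graphs. Section \ref{sec:prep} introduces the two preparatory posets. In Section \ref{sec:model} we iterate them and finish the proof.

\section{Points and the definition of $\R_w$}\label{sec:points}

The following is in force in this section and the next.

\begin{setting}
Let $\lambda$ be regular and uncountable. For $\beta$ inaccessible and $\alpha<\beta$ an infinite cardinal, put $\C(\alpha,\beta):=\Coll(\alpha^{+4},{<}\beta)$. This poset is a subset of $V_\beta$ ordered by reverse inclusion. It is $\alpha^{+4}$-closed and has the $\beta$-cc.
\end{setting}

\subsection{Points and pairs}

The objects on our generic sequence will be certain sequences of ultrafilters, which we call points.

\begin{definition}\label{points}
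We define \emph{points} $w$ by recursion on an associated cardinal $\kappa(w)$. The empty sequence is a point, with $\kappa(\emptyset):=\lambda$.

Let $\mu>\lambda$ be inaccessible. Then $\D_\mu$ is the poset of \emph{pairs} $(v,c)$ such that $v\in V_\mu$ is a point and $c\in\C(\kappa(v),\mu)$, where $(v',c')$ extends $(v,c)$ if $v'=v$ and $c'\supseteq c$. Consider a sequence $w$ with $0<\lh w\le\lambda$ and $w(0)=\mu$. Put $\kappa(w):=\mu$ and
\[
F_w:=\{A\subseteq\D_\mu\mid A\in w(k)\text{ whenever }0<k<\lh w\}.
\]
We call $w$ a point if, for $0<k<\lh w$, the entry $w(k)$ is a $\mu$-complete ultrafilter on $\D_\mu$ which concentrates on the pairs $(v,c)$ with $\lh v=k$ and has the properties below. Here ``almost all'' refers to $w(k)$.
\begin{enumerate}
\item (Normality) Each $x\in V_\mu$ lies in $V_{\kappa(v)}$ for almost all $(v,c)$. If $A_x\in w(k)$ for every $x\in V_\mu$, then almost all $(v,c)$ lie in $\bigcap_{x\in V_{\kappa(v)}}A_x$.
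\item (Coherence) If $B\in F_{w\res k}$, then $B\cap V_{\kappa(v)}\in F_v$ for almost all $(v,c)$. Conversely, if $B_{v,c}\in F_v$ for almost all $(v,c)$, then there is $B\in F_{w\res k}$ with $B_{v,c}=B\cap V_{\kappa(v)}$ for almost all $(v,c)$.
\item (Genericity) Every dense open subset of $\D_\mu$ belongs to $w(k)$.
\end{enumerate}
\end{definition}

Thus $F_w$ is closed under intersections of fewer than $\kappa(w)$ sets and under the diagonal intersections in (1). Note also that $\D_\mu\cap V_\nu=\D_\nu$ when $\lambda<\nu<\mu$ are inaccessible.

\subsection{Constructing points}

\begin{lemma}\label{existence}
Let $j:V\to N$ have critical point $\kappa>\lambda$, where $2^\kappa=\kappa^{+3}$ and $N$ is closed under $\kappa^{+3}$-sequences. Then there are a point $u$ of length $\lambda$ with $\kappa(u)=\kappa$, and conditions $r_k\in\C(\kappa,j(\kappa))^N$, such that for $0<k<\lambda$
\[
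u(k)=\{X\subseteq\D_\kappa\mid (u\res k,r_k)\in j(X)\}.
\]
\end{lemma}

\begin{proof}
Start with $u(0):=\kappa$, and suppose that the point $u\res k$ has been built. It belongs to $N$ by closure. It is a point in $N$ as well, because Definition \ref{points} quantifies only over objects coded by subsets of $V_\kappa$. So for each dense open $D\subseteq\D_\kappa$ the set $\{c\mid(u\res k,c)\in j(D)\}$ is dense and open in $\C(\kappa,j(\kappa))^N$. There are at most $\kappa^{+3}$ such sets and the poset is $\kappa^{+4}$-closed in $V$, so we may take $r_k$ in all of them. Define $u(k)$ by the displayed formula.

Genericity holds by the choice of $r_k$. Normality holds because $\kappa(u\res k)=\kappa$ and $j$ fixes the members of $V_\kappa$. Both halves of coherence follow from the equation $j(B)\cap V_\kappa=B$ for $B\subseteq V_\kappa$; in the second half, take $B$ to be the value of $j((v,c)\mapsto B_{v,c})$ at $(u\res k,r_k)$. There is nothing to check at limit stages.
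\end{proof}

We shall need one more property of $u$, and we obtain it from a property of $j$ that makes no reference to points.

\begin{definition}
A point $u$ with $\kappa(u)=\kappa$ is \emph{directed} if for every sequence $\langle A_\alpha\mid\alpha<\kappa^+\rangle$ from $F_u$ there is $A\in F_u$ such that, for each $\alpha$, every $(v,c)\in A$ with $\kappa(v)$ large enough extends a member of $A_\alpha$.

An embedding $j$ with critical point $\kappa$ \emph{localises} a family $\F$ of functions from $\kappa$ to $V_\kappa$ if there is $S:\kappa\to V_\kappa$ such that each $f\in\F$ satisfies $f(\xi)\in S(\xi)$ for all large $\xi<\kappa$, and
\begin{equation}\label{exact}
j(S)(\kappa)=\{j(f)(\kappa)\mid f\in\F\}.
\end{equation}
\end{definition}

\begin{lemma}\label{directed}
In Lemma \ref{existence}, if $j$ localises every family of size at most $\kappa^+$, then $u$ is directed.
\end{lemma}

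\begin{proof}
Let $A_\alpha\in F_u$ for $\alpha<\kappa^+$. Choose a maximal antichain $a_\alpha$ among the pairs that extend members of $A_\alpha$. By genericity, almost every pair either extends a member of $a_\alpha$ or is incompatible with all of them. The second alternative fails for pairs in $A_\alpha$. Hence each $(u\res k,r_k)$ extends a member of $j(a_\alpha)$.

Put $f_\alpha(\xi):=\{(v,c)\in a_\alpha\mid\kappa(v)=\xi\}$. Fewer than $\kappa$ points $v$ have $\kappa(v)=\xi$, and $\C(\xi,\kappa)$ has the $\kappa$-cc, so $f_\alpha(\xi)\in V_\kappa$. Let $S$ witness that $j$ localises $\{f_\alpha\mid\alpha<\kappa^+\}$, and put
\[
A:=\{(v,c)\in\D_\kappa\mid (v,c)\text{ extends a member of each }y\in S(\kappa(v))\}.
\]
By \eqref{exact} each $(u\res k,r_k)$ lies in $j(A)$, so $A\in F_u$. If $(v,c)\in A$ and $\kappa(v)$ is large enough, then $f_\alpha(\kappa(v))\in S(\kappa(v))$. So $(v,c)$ extends a member of $a_\alpha$, and hence a member of $A_\alpha$.
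\end{proof}

\subsection{Definition of the Magidor forcing $\R_w$}

\begin{definition}\label{forcing}
Put $\R_\emptyset:=\{\emptyset\}$. For a nonempty point $w$, a condition in $\R_w$ is a sequence $p=\langle p(k)\mid k<\lh w\rangle$, where $p(k)$ is a set of pairs $(v,c)\in\D_{\kappa(w)}$ with $\lh v=k$, subject to the following.
\begin{enumerate}[(i)]
\item Only finitely many entries are singletons, and $p(0)$ is one of them. If $p(i)=\{(v,c)\}$ we say that $p$ \emph{fills} position $i$ with $(v,c)$.
\item If $p$ fills $i$ with $(v,c)$, then $(v,c)\in V_{\kappa(x)}$ whenever $k>i$ and $(x,d)\in p(k)$.
\item If $p$ does not fill $k$, then $p(k)\in x(k)$. Here $x$ is the point at the first filled position above $k$, or $w$ if there is no such position.
\end{enumerate}
We let $q\le p$ if, for each $k$, every member of $q(k)$ extends a member of $p(k)$. Initial segments of equal length are compared by the same rule.
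\end{definition}

If $q\le p$ and $p$ fills $i$, then $q$ fills $i$ using the same point, since an unfilled entry involves many points.

If $p$ fills $i$ with $(v,c)$, we call $s=p\res(i+1)$ a \emph{stem} of $p$, and say that it \emph{ends with} $v$. In this case $t:=p\res i$ belongs to $\R_v$, and we write $s=t\conc(v,c)$. Replacing $t$ by any other member of $\R_v$ turns $p$ into another condition. It follows that the stems ending with $v$ form a copy of $\R_v\times\C(\kappa(v),\kappa(w))$, and that the forcing below $p$ is a product whose first factor is $\R_v$ below $t$. All stems lie in $V_{\kappa(w)}$, and for a nonempty point $x$ we have $s\in V_{\kappa(x)}$ exactly when $(v,c)\in V_{\kappa(x)}$.

Given a stem $s$ and $A\in F_w$, let $s*_wA$, or simply $s*A$, be the condition that begins with $s$ and whose entry at each $k$ with $\lh s\le k<\lh w$ is
\[
\{(x,d)\in A\mid \lh x=k,\ s\in V_{\kappa(x)}\}.
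\]
Every condition has this form, with $s$ its longest stem. Clause (ii) gives a test for extension which we use repeatedly.
\begin{equation}\tag{$\dagger$}\label{test}
\parbox{0.85\textwidth}{If $q\res\lh s\le s$, and every member of every later entry of $q$ extends a member of $A$, then $q\le s*A$.}
\end{equation}

\begin{lemma}\label{basic}
Let $w$ be a nonempty point and let $G$ be $\R_w$-generic.
\begin{enumerate}[(a)]
\item $\R_w$ has the $\kappa(w)^+$-cc and has size at most $2^{\kappa(w)}$. For each $A\in F_w$ there is a stem $s$ with $s*A\in G$.
\item Every position $i<\lh w$ is filled by a member of $G$. Let $v_i$ be the point used there, let $v_{\lh w}:=w$, and put $\kappa_i:=\kappa(v_i)$. Then $\langle\kappa_i\mid i\le\lh w\rangle$ is increasing and continuous, and $\kappa_0=\lambda$.
\item For $i<\lh w$, let $G_i$ be the set of stems of length $i+1$ of members of $G$. Then $G_i$ is generic for $\R_{v_i}\times\C(\kappa_i,\kappa_{i+1})$.
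\end{enumerate}
\end{lemma}

\begin{proof}
For (a), there are $\kappa(w)$ stems, and $s*(A\cap B)$ extends both $s*A$ and $s*B$.

For (b), let $p=s*A$ and $\lh s\le k<\lh w$. By coherence, $w(k)$-almost all $(v,c)$ lie in $p(k)$ and satisfy $A\cap V_{\kappa(v)}\in F_v$. For any such pair,
\[
\bigl((s*_v(A\cap V_{\kappa(v)}))\conc(v,c)\bigr)*A
\]
is an extension of $p$ that fills $k$. Moreover $\kappa(v)$ can be taken arbitrarily large below $\kappa(w)$. To fill a position $k<\lh s$, argue in the same way in the factor $\R_x$, where $x$ is the point at the next filled position. By density, every position is filled and the sequence is continuous. It is increasing by (ii), and $v_0=\emptyset$.

For (c), the product decomposition shows that $G$ induces a generic filter on $\R_{v_{i+1}}$. The conditions of this poset that fill $i$ using $v_i$ are exactly the members of $\R_{v_i}\times\C(\kappa_i,\kappa_{i+1})$. The filter induced on them is $G_i$, which is closed upwards by \eqref{test}.
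\end{proof}

We keep the notation $v_i$, $\kappa_i$ and $G_i$ in what follows.

\section{Properties of the Magidor forcing $\R_w$}\label{sec:properties}

\subsection{Reduction of names}

The next result takes the place of the Prikry lemma. It says that once the generic sequence has entered a suitable set, a truth value can be read from its earlier part.

\begin{proposition}\label{reduction}
Let $w$ be a nonempty point and $\varphi$ a sentence of the forcing language of $\R_w$. There are $A\in F_w$ and, for each point $v\in V_{\kappa(w)}$, a set $P_v\in V_{\kappa(w)}$ of stems ending with $v$, with the following property. If $G$ is generic and $s*A\in G$ for some stem $s$ of length $i+1$, then
\[
V[G]\models\varphi\iff G_i\cap P_{v_i}\neq\emptyset.
\]
\end{proposition}

\begin{proof}
Call a stem $s$ \emph{good} if $s*B\Vdash\varphi$ for some $B\in F_w$, and \emph{bad} otherwise. A strengthening of a good stem is good. By a diagonal intersection, fix $A^0\in F_w$ such that $s*A^0\Vdash\varphi$ for every good $s$.

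For a stem $s$, let $Y_s$ be the set of pairs $(v,c)$ with $\lh s\le\lh v<\lh w$ and $s\in V_{\kappa(v)}$ such that $(s*_vB)\conc(v,c)$ is good for some $B\in F_v$. This set is open in $\D_{\kappa(w)}$.

\begin{claim}
If $Y_s\in w(k)$ for some $k$, then $s$ is good.
\end{claim}

\begin{proof}
Choose a witness $B_{v,c}$ for each $(v,c)\in Y_s$, and let $B\in F_{w\res k}$ be given by coherence. Shrink $A^0$ to $A'\in F_w$ so that every $(v,c)\in A'$ satisfies:
\begin{itemize}
\item if $\lh v<k$, then $(v,c)\in B$;
\item if $\lh v=k$, then $(v,c)\in Y_s$ and $B_{v,c}=B\cap V_{\kappa(v)}$.
\end{itemize}
Let $q\le s*A'$ fill $k$, say with an extension of $(v,c)\in A'$. The members of $q(l)$ for $\lh s\le l<k$ lie in $V_{\kappa(v)}$ and extend members of $B$, so they extend members of $B_{v,c}$. By \eqref{test} in $\R_v$, the stem $q\res(k+1)$ extends the good stem $t:=(s*_vB_{v,c})\conc(v,c)$. By \eqref{test} in $\R_w$ we have $q\le t*A^0$, so $q\Vdash\varphi$. Such $q$ are dense below $s*A'$, and therefore $s*A'\Vdash\varphi$.
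\end{proof}

Let $Z_s$ be the set of pairs with no extension in $Y_s$. Then $Y_s\cup Z_s$ is dense and open, so genericity and the claim give $Z_s\in F_w$ for every bad $s$. Let $P_v$ be a maximal antichain among the good stems ending with $v$. Since $\R_v\times\C(\kappa(v),\kappa(w))$ has the $\kappa(w)$-cc, we have $P_v\in V_{\kappa(w)}$. Now let $A$ consist of those $(x,d)\in A^0$ such that
\begin{itemize}
\item $(x,d)\in Z_s$ for every bad stem $s\in V_{\kappa(x)}$, and
\item $P_v\in V_{\kappa(x)}$ for every point $v\in V_{\kappa(x)}$.
\end{itemize}
By normality $A\in F_w$.

Suppose that $s*A\in G$ and $\lh s=i+1$. If $t\in G_i\cap P_{v_i}$, take $q\in G$ with $q\le s*A$ and $q\res(i+1)\le t$. Then $q\le t*A^0$ by \eqref{test}, so $\varphi$ holds in $V[G]$.

Conversely, suppose that $\varphi$ holds, and take $q\le s*A$ in $G$ forcing it. List the stems of $q$ of length at least $i+1$ as $s_0,\dots,s_n$, in increasing order of length. Then $s_n$ is good. Assume that $s_{m+1}$ is good, and write it as $(s_m*_vB)\conc(v,c)$, so that $(v,c)\in Y_{s_m}$. The pair $(v,c)$ extends a member of $A$, and $s_m\in V_{\kappa(v)}$. If $s_m$ were bad, that member of $A$ would lie in $Z_{s_m}$, which is impossible. So $s_m$ is good, and by downward induction $s_0\in G_i$ is good.

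Finally, $P_{v_i}\subseteq V_{\kappa_{i+1}}$, because either $v_{i+1}=w$ or $v_{i+1}$ occurs in a pair from $A$. Every strengthening of $s_0$ is good, and so is compatible with a member of $P_{v_i}$. Compatibility of collapse conditions is witnessed by their union, so $P_{v_i}$ is predense below $s_0$ in $\R_{v_i}\times\C(\kappa_i,\kappa_{i+1})$. Hence $G_i$ meets it.
\end{proof}

\subsection{Cardinals in the extension}

\begin{proposition}\label{cardinals}
Let $w$ be a nonempty point, $\kappa:=\kappa(w)$, and $G$ generic for $\R_w$.
\begin{enumerate}[(a)]
\item Each bounded subset of $\kappa$ in $V[G]$ belongs to some $V[G_i]$.
\item $V[G]$ contains no new subsets of $\lambda$.
\item If $\lh w=\lambda$ and $\lambda$ is a successor cardinal, then in $V[G]$ the ordinal $\kappa$ is a strong limit cardinal of cofinality $\lambda$, and $\kappa=\aleph_\lambda$.
\end{enumerate}
\end{proposition}

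\begin{proof}
(a) Let $\dot X$ name a subset $X$ of some $\mu<\kappa$. For each $\alpha<\mu$ apply Proposition \ref{reduction} to the sentence ``$\alpha\in\dot X$'', obtaining $A_\alpha$ and $P_{\alpha,v}$. There is a stem $s$, of length $i+1$ say, with $s*\bigcap_{\alpha<\mu}A_\alpha\in G$. Then $X=\{\alpha<\mu\mid G_i\cap P_{\alpha,v_i}\neq\emptyset\}\in V[G_i]$.

(b) We argue by induction on $\kappa(w)$. By (a), a subset of $\lambda$ lies in an extension by some $\R_{v_i}\times\C(\kappa_i,\kappa_{i+1})$. The first factor has the $\kappa_i^+$-cc, the second is $\kappa_i^+$-closed, and $\lambda\le\kappa_i$. By Easton's lemma the set lies in the extension by $\R_{v_i}$, and so by induction it lies in $V$.

(c) By (b), $\lambda$ is still a regular successor cardinal, and so $\cf\kappa=\lambda$. Each $V[G_i]$ is an extension by a poset of size less than $\kappa$, so $\kappa$ is inaccessible there. By (a), no bounded subset of $\kappa$ in $V[G]$ codes a well-ordering of type $\kappa$, so $\kappa$ remains a cardinal. For $\lambda\le\mu<\kappa$, part (a) writes $\mathcal P(\mu)$ as a union of $\lambda$ sets of size less than $\kappa$, whence $2^\mu\le\kappa$. K\"onig's theorem excludes equality, so $\kappa$ is a strong limit.

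The intervals $[\kappa_i,\kappa_{i+1})$ cover $[\lambda,\kappa)$, and by Lemma \ref{basic}(c) each of them contains at most five cardinals of $V[G]$. There are fewer than $\lambda$ cardinals below $\lambda$, and hence fewer than $\lambda$ below each $\kappa_i$. As $\kappa$ is a limit cardinal of cofinality $\lambda$, it is $\aleph_\lambda$.
\end{proof}

\subsection{From colourings to graphs}

With $\kappa$ inaccessible, a \emph{colouring} on a set $X$ is a function $\chi:[X]^2\to V_\kappa$. An embedding of $\chi$ into a colouring $\psi$ is an injection $f$ of the underlying sets with $\psi(f[e])=\chi(e)$ for all $e\in[X]^2$. Joint universality for colourings is defined as for graphs. The following is a version for $\R_u$ of the reduction in \cite[Section 1]{PS}.

\begin{proposition}\label{transfer}
Let $u$ be a directed point of length $\lambda$, let $\kappa:=\kappa(u)$, and let $G$ be $\R_u$-generic. There is $\Pi\in V[G]$ such that every graph on $\kappa^+$ in $V[G]$ equals $\chi^{-1}[\Pi]$ for some colouring $\chi\in V$ on $\kappa^+$.

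Consequently, if $\Psi$ is a jointly universal family of colourings on $\kappa^+$ in $V$, then the graphs $\psi^{-1}[\Pi]$ for $\psi\in\Psi$ are jointly universal in $V[G]$.
\end{proposition}

\begin{proof}
For $\lambda\le\xi<\kappa$ let $i(\xi)$ be the unique $i$ with $\kappa_i\le\xi<\kappa_{i+1}$. Put
\[
\Pi:=\{(\xi,P)\in (V_\kappa)^V\mid \lambda\le\xi<\kappa,\ G_{i(\xi)}\cap P\neq\emptyset\}.
\]
Let $\dot E$ name a graph $E$ on $\kappa^+$. For each $e\in[\kappa^+]^2$ apply Proposition \ref{reduction} to ``$e\in\dot E$'', obtaining $A_e$ and $P_{e,v}$. Let $A$ be given by the directedness of $u$ for the sets $A_e$, and take a stem $s$ with $s*A\in G$. Working in $V$, choose $\xi_e\in[\lambda,\kappa)$ so large that $s\in V_{\xi_e}$ and every $(v,c)\in A$ with $\kappa(v)>\xi_e$ extends a member of $A_e$. Define
\[
\chi(e):=\Bigl(\xi_e,\ \bigcup\{P_{e,v}\mid\kappa(v)\le\xi_e\}\Bigr)\in V_\kappa.
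\]

Fix $e$ and let $i:=i(\xi_e)$, so that $\lh s\le i+1$. Take $q\le s*A$ in $G$ filling $i$ and $i+1$. Each pair $(v,c)$ in an entry of $q$ beyond position $i$ extends a member of $A$ and has $\kappa(v)\ge\kappa_{i+1}>\xi_e$, so it extends a member of $A_e$. By \eqref{test}, $(q\res(i+1))*A_e\in G$. Therefore $e\in E$ if and only if $G_i$ meets $P_{e,v_i}$. Since all stems in $G_i$ end with $v_i$, and $\kappa(v_i)\le\xi_e$, this holds if and only if $\chi(e)\in\Pi$.

For the last assertion, an embedding of $\chi$ into $\psi$ is also an embedding of $\chi^{-1}[\Pi]$ into $\psi^{-1}[\Pi]$.
\end{proof}

\section{The preparatory forcings $\Sl$ and $\E$}\label{sec:prep}

It remains to produce a universal family of colourings and an embedding that localises families of size $\kappa^+$. We use one poset for each task.

\begin{setting}\label{tree}
Let $\kappa$ be inaccessible. Let $\langle b_\nu\mid\nu<\kappa^{+3}\rangle$ be distinct functions from $\kappa^+$ to $2$ such that $T:=\{b_\nu\res\zeta\mid\nu<\kappa^{+3},\ \zeta<\kappa^+\}$ has size $\kappa^+$.
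\end{setting}

\subsection{Defining the forcings}

\begin{definition}
Let $\F$ be a family of functions from $\kappa$ to $V_\kappa$. A condition in $\Sl(\F)$ is a pair $(\sigma,F)$, where $\sigma$ is a sequence of members of $V_\kappa$ of length less than $\kappa$ and $F\in[\F]^{<\kappa}$. We let $(\sigma',F')\le(\sigma,F)$ if $\sigma'\supseteq\sigma$, $F'\supseteq F$, and $f(\xi)\in\sigma'(\xi)$ whenever $f\in F$ and $\lh\sigma\le\xi<\lh\sigma'$. The \emph{successor} of $(\sigma,F)$ is the stronger condition
\[
\bigl(\sigma\conc\langle\{f(\lh\sigma)\mid f\in F\}\rangle,\ F\bigr).
\]
\end{definition}

\begin{definition}
Let $\vec\chi=\langle\chi_\nu\mid\nu<\kappa^{+3}\rangle$ be colourings on $\kappa^+$. A condition in $\E(\vec\chi)$ is a partial function $p$ from $\kappa^{+3}\times\kappa^+$ to $T\times\kappa$, of size less than $\kappa$, such that $p(\nu,\zeta)\in\{b_\nu\res\zeta\}\times\kappa$ for all $(\nu,\zeta)\in\dom p$, and such that
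\[
\psi_p:=\bigl\{\bigl(\{p(\nu,\zeta),p(\nu,\zeta')\},\ \chi_\nu(\{\zeta,\zeta'\})\bigr)\bigm|(\nu,\zeta),(\nu,\zeta')\in\dom p,\ \zeta\ne\zeta'\bigr\}
\]
is a function. The order is reverse inclusion.
\end{definition}

\subsection{Properties of $\Sl$ and $\E$}

A poset is \emph{$\kappa$-compact} if a set of fewer than $\kappa$ conditions has a lower bound whenever all its finite subsets do. It has the \emph{stationary $\kappa^+$-cc} if for any conditions $\langle p_\alpha\mid\alpha<\kappa^+\rangle$ there is a regressive function, defined on the ordinals of cofinality $\kappa$ in some club subset of $\kappa^+$, such that $p_\alpha$ and $p_\beta$ are compatible whenever it takes the same value at $\alpha$ and $\beta$.

\begin{theorem}[{\cite[Theorem 1.2]{CDMMS}}]\label{iteration}
If $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$, then an iteration of $\kappa$-compact posets with the stationary $\kappa^+$-cc, taken with supports of size less than $\kappa$, has the $\kappa^+$-cc.
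\end{theorem}

The cited theorem asks only that the iterands be $\kappa$-closed and countably parallel-closed, meaning that two descending $\omega$-sequences which are termwise compatible have a common lower bound. Both properties follow at once from $\kappa$-compactness.

\begin{lemma}\label{generics}
The posets $\Sl(\F)$ and $\E(\vec\chi)$ are $\kappa$-compact, a lower bound being given by the union (taken in each coordinate in the case of $\Sl(\F)$). Moreover:
\begin{enumerate}[(a)]
\item $\Sl(\F)$ adds a new function $S:\kappa\to V_\kappa$ such that each $f\in\F$ satisfies $f(\xi)\in S(\xi)$ for all large $\xi$.
\item $\E(\vec\chi)$ adds a colouring on $\kappa^+$ into which every $\chi_\nu$ embeds.
\end{enumerate}
\end{lemma}

\begin{proof}
If the union were not a condition, or not a lower bound, then finitely many of the given conditions would witness this and would have no common extension.

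For (a), let $S$ be the union of the first coordinates in the generic filter. Successors and closure make $S$ total, and any $f\in\F$ can be put into the second coordinate of a condition. The function $S$ is new because the next value of $\sigma$ can always be chosen in more than one way.

For (b), any $(\nu,\zeta)\notin\dom p$ can be added to the domain of $p$ by giving it the value $(b_\nu\res\zeta,\epsilon)$ with $\epsilon$ not yet used. The edges that this adds to $\dom\psi_p$ are new and distinct, so the result is a condition. Thus the union $g$ of the generic filter is total. Each map $\zeta\mapsto g(\nu,\zeta)$ is injective, and embeds $\chi_\nu$ into any colouring on $T\times\kappa$ that extends $\psi_p$ for all $p$ in the filter. Finally $|T\times\kappa|=\kappa^+$.
\end{proof}

\begin{lemma}\label{cc}
The posets $\Sl(\F)$ and $\E(\vec\chi)$ have the stationary $\kappa^+$-cc.
\end{lemma}

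\begin{proof}
In $\Sl(\F)$ there are only $\kappa$ first coordinates, and conditions with the same first coordinate are compatible.

Let $\langle p_\alpha\mid\alpha<\kappa^+\rangle$ be conditions in $\E(\vec\chi)$. For a condition $p$, write $I_p$ and $J_p$ for the projections of $\dom p$ to $\kappa^{+3}$ and to $\kappa^+$. Take a continuous increasing chain $\langle N_\alpha\mid\alpha<\kappa^+\rangle$ of elementary submodels of a large $H_\theta$, each of size $\kappa$, with
\[
V_\kappa\cup\{\kappa,\vec b,\vec\chi\}\subseteq N_0,\qquad \{p_\alpha\}\cup[N_\alpha]^{<\kappa}\subseteq N_{\alpha+1}.
\]
If $\cf\alpha=\kappa$, then
\[
\tau(\alpha):=(p_\alpha\cap N_\alpha,\ \psi_{p_\alpha}\cap N_\alpha,\ I_{p_\alpha}\cap N_\alpha,\ J_{p_\alpha}\cap N_\alpha)\in N_\alpha.
\]
Fix a bijection $\pi:\bigcup_\alpha N_\alpha\to\kappa^+$. On a club of $\alpha$ we have $\pi[N_\alpha]=\alpha=N_\alpha\cap\kappa^+$, and $\pi\circ\tau$ is regressive at the members of this club of cofinality $\kappa$. Let $\alpha<\beta$ be two such members with $\tau(\alpha)=\tau(\beta)$. Put $p:=p_\alpha$ and $q:=p_\beta$. We show that $p\cup q$ is a condition.

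The sets $p$, $\psi_p$, $I_p$ and $J_p$ are contained in $N_\beta$. An entry of $q$ or of $\psi_q$ lies in $N_\beta$ as soon as its argument does, because its value is determined by that argument and a member of $V_\kappa$. Since $\tau(\alpha)=\tau(\beta)$, such an entry also belongs to $p$ or to $\psi_p$, respectively. So $p\cup q$ and $\psi_p\cup\psi_q$ are functions.

Every other entry of $\psi_{p\cup q}$ colours an edge $e=\{p(\nu,\zeta),q(\nu,\zeta')\}$ with
\[
(\nu,\zeta)\in\dom p\setminus\dom q,\qquad(\nu,\zeta')\in\dom q\setminus\dom p.
\]
Here $\nu\in I_q\cap N_\beta\subseteq N_\alpha$. On the other hand $p\cap N_\alpha=q\cap N_\beta$ gives $(\nu,\zeta)\notin N_\alpha$ and $(\nu,\zeta')\notin N_\beta$. Hence $\alpha\le\zeta<\beta\le\zeta'$. It follows that $\zeta'\notin J_p$, and that $\zeta\notin J_q$ because $J_q\cap\beta\subseteq\alpha$. So neither $\psi_p$ nor $\psi_q$ colours $e$. Furthermore $e$ determines $\zeta$, $\zeta'$ and $b_\nu\res\beta$. The last of these determines $\nu$, since branches with distinct indices in $N_\beta$ differ below $\beta$. Thus $e$ receives only one colour.
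\end{proof}

\section{Building the model}\label{sec:model}

We use Laver's preparation in the form established by the proof of his indestructibility theorem, started above $\lambda$; see \cite{Laver} or \cite{Cummings}.

\begin{theorem}[Laver]\label{laver}
Let $\kappa$ be supercompact and $\lambda<\kappa$. There is a $\lambda^+$-closed, $\kappa$-cc iteration $\mathbb L\subseteq V_\kappa$, preserving the inaccessibility of $\kappa$, with the following property. For each name $\dot{\mathbb P}$ for a $\kappa$-directed closed poset and each large enough cardinal $\theta$, there is $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\theta$ and ${}^\theta M\subseteq M$, such that $j(\mathbb L)$ factors as $\mathbb L*\dot{\mathbb P}*\dot{\mathbb T}$ with $\dot{\mathbb T}$ forced to be $\theta^+$-closed. In particular $\kappa$ is supercompact after forcing with $\mathbb L*\dot{\mathbb P}$.
\end{theorem}

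\begin{setting}\label{ground}
Let $\kappa$ be supercompact with $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\kappa^{+3}$, and let $\lambda<\kappa$ be an uncountable successor cardinal.
\end{setting}

This loses no generality in Theorem \ref{main}. If the given $\lambda$ is a limit cardinal then $\aleph_\lambda=\lambda$, so cardinals below $\lambda$ must be collapsed in any case. We then begin with $\Coll(\omega,{<}\lambda)$, which turns $\lambda$ into $\omega_1$ and keeps $\kappa$ supercompact. The cardinal arithmetic is arranged by forcing with $\mathbb L$ and then successively with $\Add(\kappa^+,1)$, $\Add(\kappa^{+3},1)$ and $\Add(\kappa^+,\kappa^{+3})$.

\subsection{The iteration}

Let $K$ be generic for the Laver preparation $\mathbb L$ of the model in Setting \ref{ground}. In $V[K]$ we still have $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\kappa^{+3}$, so an enumeration of ${}^{\kappa^+}2$ provides the sequence $\vec b$ of Setting \ref{tree}. We keep this sequence fixed.

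In $V[K]$ define an iteration $\mathbb P$ with supports of size less than $\kappa$. It consists of $\kappa^{++}$ consecutive blocks, each of length $\kappa^{+3}$; call its total length $\delta$. Let $W_\gamma$ be the model reached at the start of block $\gamma$.
\begin{itemize}
\item The first step of block $\gamma$ is $\E(\vec\chi)$, where $\vec\chi$ lists all colourings on $\kappa^+$ in $W_\gamma$.
\item The other steps are the posets $\Sl(\F)$, where $\F$ runs through all families in $W_\gamma$ of at most $\kappa^+$ functions from $\kappa$ to $V_\kappa$.
\end{itemize}
These lists exist provided that $2^{\kappa^+}=\kappa^{+3}$ in $W_\gamma$, which we verify as we go. By Lemmas \ref{generics} and \ref{cc} and Theorem \ref{iteration}, every initial segment of $\mathbb P$, including $\mathbb P$ itself, is $\kappa$-directed closed and has the $\kappa^+$-cc. So it preserves cardinals, cofinalities and $V_\kappa$. The iterands have size at most $\kappa^{+3}$ and $(\kappa^{+3})^{\kappa^+}=\kappa^{+3}$. Counting nice names therefore shows, by induction, that each initial segment has a dense subset of size at most $\kappa^{+3}$ and forces $2^{\kappa^+}=\kappa^{+3}$.

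Let $H$ be $\mathbb P$-generic over $V[K]$, and put $W:=V[K][H]$. Since $\cf\delta=\kappa^{++}$, the chain condition shows that each subset of $\kappa^+$ in $W$ lies in some $W_\gamma$. So every colouring on $\kappa^+$ in $W$, and every family $\F\in W$ of the above kind, is treated in some block.

\begin{lemma}\label{colourings}
In $W$ we have $2^\kappa=2^{\kappa^+}=\kappa^{+3}$, and there is a jointly universal family of at most $\kappa^{++}$ colourings on $\kappa^+$.
\end{lemma}

\begin{proof}
We have seen that $2^{\kappa^+}=\kappa^{+3}$, and by Lemma \ref{generics}(a) a new subset of $\kappa$ appears at $\kappa^{+3}$ different steps. The colourings added by the first steps of the blocks are jointly universal by Lemma \ref{generics}(b).
\end{proof}

\begin{lemma}\label{embedding}
In $W$ there is an elementary embedding with critical point $\kappa$, into an inner model closed under $\kappa^{+3}$-sequences, which localises every family of at most $\kappa^+$ functions from $\kappa$ to $V_\kappa$.
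\end{lemma}

\begin{proof}
Take $j:V\to M$ from Theorem \ref{laver} for $\dot{\mathbb P}$ and a large $\theta$, at least $|\mathbb L*\dot{\mathbb P}|$ and $(2^{\kappa^{+3}})^W$. Let $I$ be $\mathbb T$-generic over $W$, and lift the embedding to
\[
j:V[K]\to M^*:=M[K][H][I].
\]
The model $M^*$ is closed under $\theta$-sequences in $W[I]$, so it contains $j[H]$ and $j[\delta]$.

In $M^*$ we define, by recursion, a lower bound $m\in j(\mathbb P)$ for $j[H]$ with support $j[\delta]$. Note that this set contains the support of $j(p)$ for each $p\in H$. Suppose that $m\res j(\beta)$ extends $j(p)\res j(\beta)$ for every $p\in H$. Then it forces that
\[
\{j(p)(j(\beta))\mid p\in H\}
\]
is a directed set of size less than $j(\kappa)$, so that its union is a lower bound for it by Lemma \ref{generics}. If step $\beta$ is of the form $\E(\vec\chi)$, let $m(j(\beta))$ name this union. If it is of the form $\Sl(\F)$, let $m(j(\beta))$ name the \emph{successor} of this union.

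Let $H^*$ be $j(\mathbb P)$-generic over $W[I]$ with $m\in H^*$, and lift again to $j:W\to M^*[H^*]$. Consider a step $\beta$ at which $\Sl(\F)$ added the function $S$. The names $j(p)(j(\beta))$ for $p\in H$ evaluate to the conditions $j((\sigma,F))=(\sigma,j[F])$, where $(\sigma,F)$ ranges over the generic filter at step $\beta$. Their union is $(S,j[\F])$, and $\lh S=\kappa$. Its successor lies in the generic filter at step $j(\beta)$, which adds $j(S)$. Hence
\[
j(S)(\kappa)=\{j(f)(\kappa)\mid f\in\F\},
\]
which is \eqref{exact}.

We now pass to an embedding defined in $W$. Let $Z:=\kappa\cup({}^\kappa V_\kappa)^W$, a set of size $\kappa^{+3}$. The forcing $\mathbb T*j(\mathbb P)$ is $\theta^+$-closed in $W$, and $j[Z]\in M^*[H^*]$. So
\[
U:=\{X\in W\mid X\subseteq\mathcal P_\kappa(Z),\ j[Z]\in j(X)\}
\]
belongs to $W$, and is a normal fine measure there. For each $\F$ and $S$ as above, \eqref{exact} says that
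\[
S(z\cap\kappa)=\{f(z\cap\kappa)\mid f\in\F\cap z\}\quad\text{for $U$-almost all }z.
\]
By \L o\'s's theorem, \eqref{exact} therefore also holds for the ultrapower embedding $j_U$. Together with Lemma \ref{generics}(a), this shows that $j_U$ localises $\F$.
\end{proof}

\subsection{The universal family}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Work in $W$, where $\lambda$ is still a successor cardinal and $2^\kappa=\kappa^{+3}$. Applying Lemmas \ref{existence} and \ref{directed} to the embedding of Lemma \ref{embedding}, we obtain a directed point $u$ of length $\lambda$ with $\kappa(u)=\kappa$. Let $G$ be $\R_u$-generic over $W$. The final model is $W[G]$.

By Proposition \ref{cardinals}, in this model $\kappa=\aleph_\lambda$ is a strong limit cardinal of cofinality $\lambda$. The poset $\R_u$ has the $\kappa^+$-cc and size at most $\kappa^{+3}$. So it preserves all cardinals above $\kappa$, and in $W[G]$
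\[
\kappa^{+3}\le 2^\kappa\le 2^{\kappa^+}\le\bigl((\kappa^{+3})^{\kappa^+}\bigr)^W=\kappa^{+3}.
\]
Thus $2^{\aleph_\lambda}=2^{\aleph_{\lambda+1}}=\aleph_{\lambda+3}$. Finally, Proposition \ref{transfer} converts the colourings of Lemma \ref{colourings} into a jointly universal family of at most $\kappa^{++}$ graphs on $\kappa^+$. Adding further graphs if necessary, we have a jointly universal family of exactly $\aleph_{\lambda+2}$ graphs on $\aleph_{\lambda+1}$.
\end{proof}

\end{document}
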